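\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\bE}{\mathbf E}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\uR}{\underline R}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{On the lower bound of the Calabi energy---a proof by weighted approximate geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The main theorem of X.~X.~Chen's paper \cite{C3} bounds the Calabi energy of every metric in an arbitrary K\"ahler class from below. The proofs known to us in this generality pass through the homogeneous complex Monge--Amp\`ere equation, and most of their effort goes into controlling the K energy along its non-smooth solutions. Here we give a proof in which all paths and all metrics are smooth. It has three parts:
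\begin{enumerate}
\item We join two K\"ahler potentials by an approximate geodesic whose equation carries a suitable weight. One integration by parts and the concavity of a Schur complement then compare the K energy at the two ends.
\item We apply this to a segment ending far out on a geodesic ray, and obtain the lower bound of the Calabi energy.
\item The same comparison gives Chen's inequality between the K energy, the Calabi energy and the geodesic distance.
\end{enumerate}

\subsection{On the lower bound of the Calabi energy}

Let $(M,\omega)$ be a compact connected K\"ahler manifold. Write $\cH$ for its space of K\"ahler potentials, $Ca$ for the Calabi energy and $\bE$ for the K energy (see Section 2). Geodesic rays are parametrized by arc length, as in \cite[Section 4.3]{C3}. The K energy is convex along a geodesic ray $\rho:[0,\infty)\to\cH$, so one can set
\[
\yen(\rho)=\lim_{t\to\infty}\frac{d}{dt}\bE(\rho(t))=\lim_{t\to\infty}\frac{\bE(\rho(t))}{t}\in(-\infty,+\infty].
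\]
The ray is \emph{destabilizing} if $\yen(\rho)<0$. Chen's theorem has a special and a general form.

\begin{theo}[{\cite[Theorem 1.5]{C3}}]\label{th:futaki}
Let $\cX_c$ be the extremal vector field of $[\omega]$ and $\cF$ the Futaki invariant. Then
\[
Ca(\varphi)\ \ge\ \cF_{\cX_c}([\omega])\qquad\text{for all }\varphi\in\cH,
\]
with equality if $\omega_\varphi$ is extremal.
\end{theo}

\begin{theo}[{\cite[Theorem 1.6]{C3}}]\label{th:ray}
Every geodesic ray $\rho$ and every $\varphi\in\cH$ satisfy $\yen(\rho)\ge-\sqrt{Ca(\varphi)}$. Consequently
\[
\inf_{\varphi\in\cH}Ca(\varphi)\ \ge\ \sup_{\rho\ \mathrm{destabilizing}}\yen(\rho)^2 .
\]
\end{theo}

In \cite{C3} the ray is also assumed to be \emph{effective}, meaning that $t^2Ca(\rho(t))\to0$. We do not need this assumption.

\subsection{On the lower bound of the geodesic distance}

The other inequality named in the title of \cite{C3} needs one more lemma.

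\begin{theo}[{\cite[Theorem 1.2]{C3}}]\label{th:distance}
For all $\varphi_0,\varphi_1\in\cH$,
\[
\bE(\varphi_1)-\bE(\varphi_0)\ \le\ d(\varphi_0,\varphi_1)\sqrt{Ca(\varphi_1)}.
\]
\end{theo}

The remaining topics of \cite{C3}, such as parallel rays and K\"ahler collapsing, are not treated here.

\subsection{Earlier proofs and the present approach}

Hwang \cite{Hw} proved Theorem \ref{th:futaki} for metrics invariant under a maximal compact group of automorphisms. For projective manifolds, Donaldson \cite{D2} proved the analogue of Theorem \ref{th:ray} for test configurations. Chen's proof uses the $C^{1,1}$ geodesics of \cite{C1}, the non-positive curvature of $\cH$ \cite{CC}, and the partial regularity theory of Chen--Tian \cite{CT}. As pointed out in \cite{BB}, the examples of Ross--Witt Nystr\"om \cite{RW} show that this theory does not hold as stated.

The standard route today is the theorem of Berman--Berndtsson \cite{BB} that the K energy is convex along weak geodesics, followed by an estimate of its slope at an endpoint. This route also covers finite energy rays and needs no effectiveness; see \cite{Xia} and \cite[Section 3]{Zh}. The convexity is proved in \cite{BB} from the plurisubharmonic variation of local Bergman kernels, their asymptotics for non-smooth weights, and a truncation of the entropy. Chen--Li--P\u aun \cite{CLP} replace the Bergman kernels by solutions of fibrewise Monge--Amp\`ere equations. They also show that a truncated K energy is almost convex along $\epsilon$-geodesics \cite[Section 5]{CLP}, a direction continued by Li \cite{Li}.

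We return instead to the short argument that Chen \cite{C1} gave when $c_1(M)\le0$. Along an $\epsilon$-geodesic $\psi$, the second derivative of the K energy contains a single troublesome term,
\[
-\epsilon\int_M \operatorname{tr}_{\omega_\psi}\Ric(\omega)\;\omega^n ,
\]
and it has the right sign if $\Ric(\omega)\le0$. In general we choose $k\ge0$ with $\Ric(\omega)\le k\omega$, and solve the same equation a second time with right hand side proportional to $\epsilon e^{-k\psi}$. Along the new solution $\varphi$, what remains of the troublesome term is cancelled by the second derivative of $k\int_M(\psi-\varphi)\,\omega_\varphi^n$. This correction is non-negative and vanishes at both ends, so it can be discarded afterwards.

The only nonlinear existence theorem we use is the smooth solvability of the \emph{non-degenerate} Dirichlet problem with a given right hand side (Theorem \ref{th:dirichlet}). The proofs in \cite{C3,BB,CLP} start from it too, since it is the first step in constructing $C^{1,1}$ geodesics. We need no second order estimate uniform in $\epsilon$, and we let $\epsilon\to0$ only in inequalities between real numbers. Thus weak geodesics, the extension of $\bE$ to non-smooth potentials, truncations, positivity theorems for families and the curvature of $\cH$ do not enter.

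\medskip
\noindent{\bf Organization:} Section 2 fixes notation and states the existence theorem. Section 3 derives two estimates from the maximum principle. Section 4 contains the main computation and the proofs of Theorems \ref{th:futaki} and \ref{th:ray}. Section 5, which is not needed for these, proves Theorem \ref{th:distance}.

\medskip
\noindent{\bf Acknowledgment of sources:} The closest earlier arguments are those of \cite{C1} and \cite[Section 5]{CLP}. Approximate geodesics, Lemmas \ref{lem:bounds} and \ref{lem:length}, and the case $k=0$ of Proposition \ref{prop:key} come from \cite{C1}. Volume forms whose curvature is controlled by a multiple of the Monge--Amp\`ere solution are central in \cite{BB,CLP}, and they suggested our weight. The barrier in Lemma \ref{lem:stability} is a standard one; compare \cite[Lemma 5.7]{Zh}. What we have not found elsewhere is the use of the second, weighted equation together with the correction term.

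\section{Brief review of the space of K\"ahler potentials}

\subsection{The Mabuchi metric and the K energy}

Let $n=\dim_{\mathbb C}M$, $\omega=\sqrt{-1}\,g_{\alpha\bar\beta}\,dw^\alpha\wedge d\bar w^\beta$ and $V=\int_M\omega^n$. Put
\[
\cH=\{\varphi\in C^\infty(M,\mathbb R):\ \omega_\varphi=\omega+\ddb\varphi>0\}.
\]
For real functions $f,h$ we write $\Delta_\varphi f=g_\varphi^{\alpha\bar\beta}f_{\alpha\bar\beta}$ and $\langle\p f,\p h\rangle_\varphi=\operatorname{Re}(g_\varphi^{\alpha\bar\beta}f_\alpha h_{\bar\beta})$. The $(2,0)$ part of the $\omega_\varphi$-Hessian of $f$ is denoted by $\cD f$. The scalar curvature is $R(\varphi)=\operatorname{tr}_{\omega_\varphi}\Ric(\omega_\varphi)$, with average $\uR$. The Mabuchi metric \cite{Ma}, the Calabi energy and the K energy are given by
\[
\|f\|_\varphi^2=\int_Mf^2\,\omega_\varphi^n,\qquad
Ca(\varphi)=\|R(\varphi)-\uR\|^2_\varphi,\qquad
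(d\bE,f)_\varphi=\int_Mf\,(\uR-R(\varphi))\,\omega_\varphi^n .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
|(d\bE,f)_\varphi|\le\sqrt{Ca(\varphi)}\,\|f\|_\varphi .
\end{equation}

A \emph{path} means a smooth path $\varphi(t)$ in $\cH$, and dots denote derivatives in $t$. The distance $d$ is the infimum of the lengths of paths. Set
\[
c(\varphi)=\ddot\varphi-|\p\dot\varphi|^2_\varphi ,
\]
so that geodesics are the paths with $c(\varphi)=0$. In \cite{C3} potentials are taken modulo constants. A path in $\cH/\mathbb R$ has a lift with $\int_M\dot\varphi\,\omega_\varphi^n=0$, and this lifting preserves lengths and geodesics. Our statements therefore imply those for the quotient.

For any smooth $f(t,x)$, integration by parts gives
\begin{equation}\label{eq:transport}
\frac{d}{dt}\int_Mf\,\omega_\varphi^n=\int_M(\dot f+f\Delta_\varphi\dot\varphi)\,\omega_\varphi^n
=\int_M\big(\dot f-\langle\p f,\p\dot\varphi\rangle_\varphi\big)\,\omega_\varphi^n .
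\end{equation}
With $f=\dot\varphi$ and $f=\dot\varphi^2$ this reads
\begin{equation}\label{eq:speed}
\frac{d}{dt}\int_M\dot\varphi\,\omega_\varphi^n=\int_Mc(\varphi)\,\omega_\varphi^n,\qquad
\frac{d}{dt}\|\dot\varphi\|_\varphi^2=2\int_M\dot\varphi\,c(\varphi)\,\omega_\varphi^n .
\end{equation}
Now take $f=\dot\varphi\,(\uR-R)$, and use the linearization of the scalar curvature, $\dot R-\langle\p R,\p\dot\varphi\rangle_\varphi=-\operatorname{Re}\cD^*\cD\dot\varphi$ \cite[Chapter 4]{Sz}. The result is Mabuchi's formula \cite{Ma}, valid along every path:
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\bE(\varphi)=\int_M|\cD\dot\varphi|^2_\varphi\,\omega_\varphi^n+\int_Mc(\varphi)\,(\uR-R(\varphi))\,\omega_\varphi^n .
\end{equation}

\subsection{The non-degenerate Dirichlet problem}

Following Semmes \cite{Se} and Donaldson \cite{D1}, let $\Sigma=\{z\in\mathbb C:0\le z+\bar z\le1\}/\sqrt{-1}\,\mathbb Z$ and $t=z+\bar z$. A path $\varphi:[0,1]\to\cH$ is a rotation invariant function on $\Sigma\times M$. The form $\omega+\ddb\varphi$ on this product has the Hermitian matrix
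\[
H(\varphi)=\begin{pmatrix}\ddot\varphi&\dot\varphi_{\bar\beta}\\ \dot\varphi_\alpha&g_{\alpha\bar\beta}+\varphi_{\alpha\bar\beta}\end{pmatrix},
\]
in which $c(\varphi)$ is the Schur complement of the lower right block. Hence
\[
\MA(\varphi):=\frac{\det H(\varphi)}{\det(g_{\alpha\bar\beta})}=c(\varphi)\,\frac{\omega_\varphi^n}{\omega^n}.
\]
Moreover $H(\varphi)\ge0$ exactly when $c(\varphi)\ge0$, and likewise for strict inequalities. The matrix $H(\varphi)$ is affine in $\varphi$, and $c(\varphi)$ is the minimum of the Hermitian form $H(\varphi)$ over the vectors with first coordinate $1$. Therefore $c$ is concave:
\begin{equation}\label{eq:concave}
c\big((1-s)\varphi+s\psi\big)\ge(1-s)\,c(\varphi)+s\,c(\psi),\qquad0\le s\le1 .
\end{equation}

We quote the following special case of \cite[Theorem 1.1]{GL}, which goes back to \cite{Gu} and \cite{C1}.

\begin{theo}\label{th:dirichlet}
Let $Y$ be a compact Hermitian manifold of dimension $m\ge2$ with non-empty smooth boundary. Let $\chi$ be a smooth real $(1,1)$-form and $\mu$ a smooth positive volume form on $Y$. Suppose that $\underline u\in C^\infty(Y)$ satisfies $\chi+\ddb\underline u>0$ and $(\chi+\ddb\underline u)^m\ge\mu$. Then there is a function $u$, smooth up to the boundary, with
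\[
\chi+\ddb u>0,\qquad(\chi+\ddb u)^m=\mu,\qquad u|_{\p Y}=\underline u|_{\p Y}.
\]
\end{theo}

\section{On approximate geodesics}

\subsection{Definitions and main estimates}

\begin{defi}
Let $0<\eta\le1$. A path $\varphi:[0,1]\to\cH$ is an \emph{$\eta$-approximate geodesic} if $0\le\MA(\varphi)\le\eta$.
\end{defi}

Smooth geodesics are included. Below, $C$ denotes a constant that depends only on $(M,\omega)$ and on the endpoints of the paths involved.

\begin{lem}\label{lem:bounds}
Let $\varphi_0,\varphi_1\in\cH$.
\begin{enumerate}
\item For every smooth $f:[0,1]\times M\to(0,1]$ there is a unique path $\varphi$ from $\varphi_0$ to $\varphi_1$ with $\MA(\varphi)=f$.
\item Every $\eta$-approximate geodesic $\varphi$ from $\varphi_0$ to $\varphi_1$ satisfies
\[
|\varphi|+|\dot\varphi|\le C,\qquad\Big|\frac{d}{dt}\|\dot\varphi\|_\varphi^2\Big|\le C\eta .
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:stability}
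Let $\varphi,\sigma$ be $\eta$-approximate geodesics with $\varphi(1)=\sigma(1)$, and let $A=\sup_M|\varphi(0)-\sigma(0)|$. Then
\[
\sup_M|\dot\varphi(1)-\dot\sigma(1)|\le A+C\eta^{1/(n+1)} .
\]
\end{lem}

\subsection{Proof of Lemmas \ref{lem:bounds} and \ref{lem:stability}}

We use the comparison principle for smooth functions $u,v$ on $\Sigma\times M$:
\begin{equation}\label{eq:comparison}
\begin{gathered}
\text{if } H(u)>0,\ H(v)\ge0,\ \MA(u)\ge\MA(v),\\
\text{and } u\le v\text{ on }\p\Sigma\times M,\text{ then }u\le v\text{ everywhere.}
\end{gathered}
\end{equation}
To see this, let $\delta>0$ and $u_\delta=u-\delta t(1-t)$, so that $\MA(u_\delta)>\MA(v)$. At an interior maximum of $u_\delta-v$ we would have $0<H(u_\delta)\le H(v)$, which is impossible. So $u_\delta\le v$, and we let $\delta\to0$.

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
Put
\[
\ell=(1-t)\varphi_0+t\varphi_1,\qquad\underline\varphi=\ell-Bt(1-t).
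\]
Since $c(\underline\varphi)=2B-|\p(\varphi_1-\varphi_0)|^2_\ell$, we can fix $B$ so that $\MA(\underline\varphi)\ge1$. Theorem \ref{th:dirichlet} then gives a solution of $\MA(\varphi)=f$ on $\Sigma\times M$ with $H(\varphi)>0$. By \eqref{eq:comparison} it is unique, hence rotation invariant. This proves (1).

In (2), $\ddot\varphi\ge c(\varphi)\ge0$ gives $\varphi\le\ell$, and \eqref{eq:comparison} gives $\varphi\ge\underline\varphi$. As $\varphi$ and $\underline\varphi$ agree at both ends,
\[
\underline{\dot\varphi}(0)\le\dot\varphi(0)\le\dot\varphi(t)\le\dot\varphi(1)\le\underline{\dot\varphi}(1).
\]
The last assertion follows from \eqref{eq:speed}, because $0\le c(\varphi)\,\omega_\varphi^n\le\eta\,\omega^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Let $\underline\varphi$ be as above for the endpoints of $\varphi$. Put $\delta=\eta^{1/(n+1)}$ and
\[
v=(1-\delta)\big(\sigma-A(1-t)\big)+\delta\,\underline\varphi .
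\]
Then $H(v)\ge\delta H(\underline\varphi)>0$, so $\MA(v)\ge\eta\ge\MA(\varphi)$. Also $v(0)\le\varphi(0)$ and $v(1)=\varphi(1)$. By \eqref{eq:comparison} we have $v\le\varphi$, with equality at $t=1$. Using Lemma \ref{lem:bounds} to bound $\dot\sigma$, we get
\[
\dot\varphi(1)\le\dot v(1)\le\dot\sigma(1)+A+C\delta .
\]
Exchanging $\varphi$ and $\sigma$ gives the other inequality.
\end{proof}

\section{On the lower bound of the Calabi energy}

\subsection{The K energy along a weighted approximate geodesic}

\begin{prop}\label{prop:key}
Let $\varphi_0,\varphi_1\in\cH$. For every small $\epsilon>0$ there is a $C\epsilon$-approximate geodesic $\varphi$ from $\varphi_0$ to $\varphi_1$ such that
\begin{equation}\label{eq:key}
(d\bE,\dot\varphi(0))_{\varphi_0}-C\epsilon\ \le\ \bE(\varphi_1)-\bE(\varphi_0)\ \le\ (d\bE,\dot\varphi(1))_{\varphi_1}+C\epsilon .
\end{equation}
\end{prop}

\begin{proof}
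Fix $k\ge0$ with $\Ric(\omega)\le k\omega$. By Lemma \ref{lem:bounds} we can solve, one after the other,
\begin{equation}\label{eq:two}
\MA(\psi)=\epsilon,\qquad\MA(\varphi)=\epsilon\,e^{k(b-\psi)},\qquad\text{where }b=\max_{[0,1]\times M}\psi,
\end{equation}
for paths $\psi,\varphi$ from $\varphi_0$ to $\varphi_1$. Indeed $|\psi|\le C$, so the second right hand side lies between $\epsilon$ and $C\epsilon$. By \eqref{eq:comparison}, the difference $u=\psi-\varphi$ is non-negative. Therefore
\[
N(t)=\int_Mu\,\omega_\varphi^n
\]
is non-negative and vanishes at $t=0,1$. In particular,
\begin{equation}\label{eq:ends}
N'(0)\ge0\ge N'(1).
\end{equation}
Write $c=c(\varphi)>0$. We estimate the second derivatives of $\bE(\varphi)$ and of $N$.

\medskip
\emph{The K energy.} The second equation in \eqref{eq:two} says that $c\,\omega_\varphi^n=\epsilon e^{k(b-\psi)}\omega^n$. Applying $-\ddb\log$ on $M$ at a fixed time, we find
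\[
\Ric(\omega_\varphi)=\ddb\log c+k(\omega_\psi-\omega)+\Ric(\omega)\ \le\ \ddb\log c+k\,\omega_\psi .
\]
Since $\omega_\psi=\omega_\varphi+\ddb u$, the trace of this inequality is
\[
R(\varphi)\le\Delta_\varphi\log c+kn+k\Delta_\varphi u .
\]
We insert it in \eqref{eq:second}. As $-\int_Mc\,\Delta_\varphi\log c\;\omega_\varphi^n=\int_Mc^{-1}|\p c|_\varphi^2\,\omega_\varphi^n\ge0$, we obtain
\begin{equation}\label{eq:E}
\frac{d^2}{dt^2}\bE(\varphi)\ \ge\ (\uR-kn)\int_Mc\,\omega_\varphi^n-k\int_Mc\,\Delta_\varphi u\;\omega_\varphi^n .
\end{equation}

\emph{The correction term.} Let $\phi_s=\varphi+su=(1-s)\varphi+s\psi$. By \eqref{eq:transport} and the symmetry of $\Delta_\varphi$,
\[
N'=\int_M(\dot u+\dot\varphi\,\Delta_\varphi u)\,\omega_\varphi^n=\frac{\p}{\p s}\Big|_{s=0}\int_M\dot\phi_s\,\omega_{\phi_s}^n .
\]
Differentiating in $t$ and using \eqref{eq:speed} gives
\[
N''=\frac{\p}{\p s}\Big|_{s=0}\int_Mc(\phi_s)\,\omega_{\phi_s}^n
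=\int_M\Big(\frac{\p c(\phi_s)}{\p s}\Big|_{s=0}+c\,\Delta_\varphi u\Big)\,\omega_\varphi^n .
\]
Since $c(\psi)>0$, \eqref{eq:concave} shows that $c(\phi_s)\ge(1-s)c$ for $0\le s\le1$, with equality at $s=0$. Hence $\p_sc(\phi_s)|_{s=0}\ge-c$, and
\begin{equation}\label{eq:N}
N''\ \ge\ -\int_Mc\,\omega_\varphi^n+\int_Mc\,\Delta_\varphi u\;\omega_\varphi^n .
\end{equation}

\emph{Conclusion.} Let $h(t)=\bE(\varphi(t))+kN(t)$. When we add $k$ times \eqref{eq:N} to \eqref{eq:E}, the terms containing $\Delta_\varphi u$ cancel:
\[
h''\ \ge\ \big(\uR-k(n+1)\big)\int_M\MA(\varphi)\,\omega^n\ \ge\ -C\epsilon .
\]
Thus $h'(0)-C\epsilon\le h(1)-h(0)\le h'(1)+C\epsilon$. Here $h(1)-h(0)=\bE(\varphi_1)-\bE(\varphi_0)$. By \eqref{eq:ends}, $h'(0)\ge(d\bE,\dot\varphi(0))_{\varphi_0}$ and $h'(1)\le(d\bE,\dot\varphi(1))_{\varphi_1}$. This proves \eqref{eq:key}.
\end{proof}

\subsection{The lower bound given by a geodesic ray}

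\begin{proof}[Proof of Theorem \ref{th:ray}]
Let $\varphi_0\in\cH$ and $A=\sup_M|\varphi_0-\rho(0)|$. Fix $T>0$, and let $\varphi$ be the path from $\varphi_0$ to $\rho(T)$ given by Proposition \ref{prop:key}. The geodesic $\sigma(t)=\rho(Tt)$, $0\le t\le1$, has speed $T$ and the same final point. Lemma \ref{lem:bounds}(2) and Lemma \ref{lem:stability} give
\[
\limsup_{\epsilon\to0}\|\dot\varphi(0)\|_{\varphi_0}=\limsup_{\epsilon\to0}\|\dot\varphi(1)\|_{\rho(T)}\le T+A\sqrt V .
\]
We combine this with \eqref{eq:cs} and the left half of \eqref{eq:key}. Letting $\epsilon\to0$ with $T$ fixed, we get
\[
\bE(\rho(T))-\bE(\varphi_0)\ \ge\ -\sqrt{Ca(\varphi_0)}\;\big(T+A\sqrt V\big).
\]
Dividing by $T$ and letting $T\to\infty$ yields $\yen(\rho)\ge-\sqrt{Ca(\varphi_0)}$. If $\yen(\rho)<0$, this means $Ca(\varphi_0)\ge\yen(\rho)^2$.
\end{proof}

\subsection{The lower bound given by the extremal vector field}

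We recall the definition of $\cX_c$. Choose the reference metric $\omega$ invariant under a maximal compact subgroup $K$ of $\operatorname{Aut}_0(M)$. Let $P$ be the finite dimensional space of real functions $\theta$ with $\int_M\theta\,\omega^n=0$ for which $X_\theta=g^{\alpha\bar\beta}\theta_{\bar\beta}\,\p/\p w^\alpha$ is holomorphic. The Futaki invariant of $X_\theta$ is
\[
\cF_{X_\theta}([\omega])=\int_M\theta\,(\uR-R(\omega))\,\omega^n .
\]
Let $\theta_c$ be the $L^2(\omega^n)$ projection of $\uR-R(\omega)$ onto $P$. Then $\cX_c=X_{\theta_c}$, with the sign convention of \cite[Section 4.1]{C3}, and
\begin{equation}\label{eq:F}
\cF_{\cX_c}([\omega])=\int_M\theta_c^2\,\omega^n .
\end{equation}
By Futaki--Mabuchi \cite{FM}, this number does not depend on $K$ or on the $K$-invariant metric chosen in the class.

\begin{proof}[Proof of Theorem \ref{th:futaki}]
For the inequality we may assume $\theta_c\ne0$. Put $\theta=-\theta_c/\|\theta_c\|_{L^2(\omega^n)}$, let $F_t$ be the flow of $\operatorname{Re}X_\theta$, and set
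\[
\rho(t)=\int_0^t\theta\circ F_s\,ds .
\]
The maps $F_t$ are holomorphic and $L_{\operatorname{Re}X_\theta}\,\omega=\ddb\theta$, so $\omega_{\rho(t)}=F_t^*\omega$. Moreover
\[
\dot\rho=F_t^*\theta,\qquad\ddot\rho=F_t^*|\p\theta|_\omega^2=|\p\dot\rho|^2_{\rho}.
\]
Thus $\rho$ is a geodesic ray. Changing variables by $F_t$, we see that it has unit speed and that
\[
\frac{d}{dt}\bE(\rho(t))=\int_M\theta\,(\uR-R(\omega))\,\omega^n=-\|\theta_c\|_{L^2(\omega^n)} .
\]
Theorem \ref{th:ray} and \eqref{eq:F} now give $Ca(\varphi)\ge\cF_{\cX_c}([\omega])$ for every $\varphi\in\cH$.

By Calabi's theorem \cite{Ca}, an extremal metric is invariant under a maximal compact subgroup of $\operatorname{Aut}_0(M)$, so we may take it as $\omega$. Extremality means that $\uR-R(\omega)\in P$. Hence $\theta_c=\uR-R(\omega)$, and \eqref{eq:F} is the asserted equality.
\end{proof}

\section{On the lower bound of the geodesic distance}

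It remains to know that approximate geodesics almost minimize length. This is due to Chen \cite{C1}. We include a proof to show that the estimates of Section 3 suffice.

\begin{lem}\label{lem:length}
Let $\psi$ be the path from $\varphi_0$ to $\varphi_1$ with $\MA(\psi)=\epsilon$. Then
\[
\limsup_{\epsilon\to0}\|\dot\psi(1)\|_{\varphi_1}\le d(\varphi_0,\varphi_1).
\]
\end{lem}

\begin{proof}
Let $\gamma(s)$, $0\le s\le1$, be any path from $\varphi_0$ to $\varphi_1$, of length $L$. Let $\psi_s$ be the path from $\varphi_0$ to $\gamma(s)$ with $\MA(\psi_s)=\epsilon$, so that $\psi_1=\psi$. The linearization of $\log\MA$ at $\psi_s$ is the Laplacian of the K\"ahler metric $H(\psi_s)$ on $\Sigma\times M$, which is invertible under Dirichlet conditions. By uniqueness and the implicit function theorem in H\"older spaces, $\psi_s$ depends smoothly on $s$.

In the proof of Lemma \ref{lem:bounds} a single $B$ serves for all $s$, so the bounds of that lemma are uniform in $s$. Hence there is a constant $C_0$, independent of $s$ and $\epsilon$, such that
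\[
S(s)=C_0\,\epsilon+\int_0^1\Big(\|\dot\psi_s\|^2_{\psi_s}+2\epsilon\int_M\psi_s\,\omega^n\Big)dt
\]
satisfies
\begin{equation}\label{eq:S}
0<S(s)-\|\dot\psi_s(1)\|^2_{\gamma(s)}<2C_0\,\epsilon .
\end{equation}
Put $v=\p_s\psi_s$. Applying \eqref{eq:transport} in the variable $s$ and then in $t$, we get
\begin{align*}
\frac{\p}{\p s}\|\dot\psi_s\|^2_{\psi_s}
&=2\int_M\dot\psi_s\big(\dot v-\langle\p v,\p\dot\psi_s\rangle_{\psi_s}\big)\,\omega_{\psi_s}^n\\
&=2\,\frac{\p}{\p t}\int_Mv\,\dot\psi_s\,\omega_{\psi_s}^n-2\int_Mv\,c(\psi_s)\,\omega_{\psi_s}^n .
\end{align*}
Here $c(\psi_s)\,\omega_{\psi_s}^n=\epsilon\,\omega^n$, while $v=0$ at $t=0$ and $v=\gamma'(s)$ at $t=1$. Therefore
\[
S'(s)=2\int_M\gamma'(s)\,\dot\psi_s(1)\,\omega_{\gamma(s)}^n\le2\,\|\gamma'(s)\|_{\gamma(s)}\sqrt{S(s)},
\]
and so
\[
\|\dot\psi(1)\|_{\varphi_1}\le\sqrt{S(1)}\le\sqrt{S(0)}+L .
\]
Lemma \ref{lem:stability}, applied to $\psi_0$ and the constant path at $\varphi_0$, shows that $\dot\psi_0(1)\to0$ uniformly as $\epsilon\to0$. Hence $S(0)\to0$ by \eqref{eq:S}. We finish by taking the infimum over $\gamma$.
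\end{proof}

\begin{proof}[Proof of Theorem \ref{th:distance}]
Let $\psi$ and $\varphi$ be the two paths in \eqref{eq:two}. By Lemma \ref{lem:stability} with $A=0$, the difference $\dot\varphi(1)-\dot\psi(1)$ tends to zero uniformly as $\epsilon\to0$. The right half of \eqref{eq:key}, together with \eqref{eq:cs} and Lemma \ref{lem:length}, gives
\[
\bE(\varphi_1)-\bE(\varphi_0)\le\sqrt{Ca(\varphi_1)}\,\limsup_{\epsilon\to0}\|\dot\psi(1)\|_{\varphi_1}\le\sqrt{Ca(\varphi_1)}\;d(\varphi_0,\varphi_1).\qedhere
\]
\end{proof}

\begin{rem}
Smoothness of the ray in $t$ is not essential in Theorem \ref{th:ray}. Let $\rho:[0,\infty)\to\cH$ be any map with $d(\rho(0),\rho(t))\le t$. Theorem \ref{th:distance} and the triangle inequality give $\liminf_{t\to\infty}\bE(\rho(t))/t\ge-\sqrt{Ca(\varphi)}$ for every $\varphi\in\cH$.
\end{rem}

\end{document}
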